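\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,mathtools,amsthm}
\usepackage[round]{natbib}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{As}[Prop]{Assumption}
\newtheorem{Th}[Prop]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Rm}[Prop]{Remark}
\newtheorem{Ex}[Prop]{Example}

\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\SSS}{\mathbb S}
\newcommand{\Prb}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}
\title{Backward Nested Descriptors Asymptotics with\\ Elementary Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
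Huckemann and Eltzner have stated a strong law and a central limit theorem for backward nested families of descriptors (BNFDs), such as principal nested spheres. Here their strong consistency theorem is proved in less than a page, from Minkowski's inequality, monotone convergence and the scalar strong law. The proof covers general loss functions, rests on no earlier consistency theorem and dispenses with several of the original assumptions. Conventions used tacitly in the original proof are made explicit. The linear independence hypothesis of their central limit theorem turns out never to be satisfied. It is replaced by a condition on charts which holds for principal nested spheres. Joint and individual asymptotic normality, with a corrected covariance, then follow from a single linearization.
\end{abstract}

\section{Introduction}

This paper treats the large sample behavior of descriptors that are fitted one inside the other. The leading examples are the \emph{principal nested spheres} (PNS) and \emph{principal nested great spheres} (PNGS) of \cite{JDM12}: a subsphere is fitted to spherical data, the data are projected onto it, and the step is repeated. From the second step on, both the candidates and the data depend on earlier estimates. \cite{HE18}, cited below as [HE], introduced \emph{backward nested families of descriptors} (BNFDs) as a general setting for such procedures. Their main results are strong consistency (Theorem 4.1 there) and asymptotic normality (Theorem 4.5 there). All our references to [HE] are to the arXiv version.

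Strong laws for Fr\'echet means go back to \cite{Z77} and \cite{BP03}, and were extended to general descriptors by \cite{H11}. The induction in [HE] starts from two theorems of the latter paper. Its inductive step carries Ziezold's estimates for differences of squares over to moving domains, identifies the limit of the minimal values, and then upgrades the mode of convergence. Later treatments work with metric descriptor spaces. \cite{S22} handles fixed domains through the epi-convergence theorem of \cite{KW01}, and \cite{EJ24} allow random domains for Fr\'echet $p$-means. Closest to our problem are \cite{PJ23}, who treat general costs on random domains in proper metric spaces by means of upper and lower local envelopes. Random costs are considered by \cite{PJP26}, and consistency in probability for random feasible sets by \cite{HNR26}.

\textbf{Strong consistency from the perspective of residuals.}
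We identify a candidate descriptor with its residual, a function on the data space, and compare root mean squares instead of mean squares. A uniform change of $\epsilon$ in the residual changes every root mean square by at most $\epsilon$, whatever the sample. Under the assumptions of [HE], the residuals on the random domain are uniformly close to those on the population domain. Nestedness therefore costs only an additive error that tends to zero, and no estimates for squares, local envelopes or epi-convergence are needed. One further fixed function keeps the sample means from escaping to infinity.

The ingredients are classical. The countable dense set is Ziezold's, the lower envelope at infinity goes back to \cite{W49}, and the use of roots is familiar from Wasserstein barycenters, e.g.\ \cite{LL17}. Moving a competitor from one domain to the other is taken from [HE]. Our contribution is their combination into a short proof that needs no metric.

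\textbf{Asymptotic normality without multipliers.}
In [HE] the earlier fits are treated as constraints with Lagrange multipliers, and the expected gradients of their losses are assumed linearly independent. The first fit is unconstrained, however, so its expected gradient vanishes (Lemma \ref{grad:lem}). The central limit theorem of [HE] is thus true as stated, but vacuously. Nor can the hypothesis simply be deleted, because the multipliers that enter its covariance formula need not exist.

\begin{Ex}\label{intro:ex}
Let a random point in the plane have polar coordinates $R$, uniform on $[1,2]$, and $\Theta$, uniform on $[-\frac12,\frac12]$. Fit a circle of radius $a$ about the origin, project radially, and fit a point of angle $b$ with respect to arc length. Near the population solution $(a,b)=(\frac32,0)$ the two losses are $(R-a)^2$ and $a^2(\Theta-b)^2$. Their expected gradients there are $(0,0)$ and $(\frac14,0)$, so no multiple of the first cancels the second.
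\end{Ex}

Instead, we differentiate each loss only in the coordinates chosen at its own step. This is the standard treatment of sequential estimators by stacked equations, cf.\ \cite{N84} and \citet[Chapter 5]{V98}, and we claim no novelty for the technique. For the related principal nested cones, \cite{ZDW26} likewise appeal to standard M-estimation theory.

\textbf{Scope and outline.}
Section \ref{setup:scn} contains the framework, Section \ref{assumptions:scn} the assumptions and Section \ref{main:scn} both theorems with their proofs. Theorem \ref{SC:thm} is the consistency theorem of [HE], read with four conventions on which the proof in [HE] also relies (Remark \ref{conventions:rm}). The Appendix shows that the theorem is false if any one of the first three is dropped. The fourth is automatic for metrizable descriptor spaces. Theorem \ref{CLT:thm} is a non-vacuous replacement for the central limit theorem.

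\section{Backward Nested Families of Descriptors}\label{setup:scn}

\subsection{General Framework}

A \emph{loss function} on a topological space $P$ is a continuous map $d:P\times P\to[0,\infty)$ that vanishes exactly on the diagonal. Neither symmetry nor the triangle inequality is required. A set $A\subset P$ is \emph{$d$-bounded} if $\sup_{a\in A}d(a,b)<\infty$ for some $b\in P$. It is \emph{$d$-Heine Borel} if its closed $d$-bounded subsets are compact.

\begin{Def}
Let $Q$ be a topological space, the \emph{data space}, and let $P_0,\ldots,P_m$ be topological spaces with loss functions $d_0,\ldots,d_m$, where $P_m=\{Q\}$. The elements of the $P_j$, the \emph{descriptors}, are topological spaces themselves. Each $p\in P_j$ with $j\geq1$ is equipped with
\begin{enumerate}[(i)]
\item a non-empty separable subspace $S_p\subset P_{j-1}$ of \emph{candidates},
\item a continuous map $\rho_p:p\times S_p\to[0,\infty)$,
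\item Borel measurable \emph{projections} $\pi_{p,s}:p\to s$ for $s\in S_p$.
\end{enumerate}
A \emph{BNFD ending in $P_j$} is a sequence $g=(g^m,\ldots,g^j)$ with $g^m=Q$ and $g^{l-1}\in S_{g^l}$ for $j<l\leq m$. These sequences form a subspace $T_j$ of $P_m\times\cdots\times P_j$, on which we put
\[
d^j(g,\tilde g)=\Big(\sum_{l=j}^m d_l(g^l,\tilde g^l)^2\Big)^{1/2}.
\]
Let $\pi_g:Q\to g^j$ be the composition of the projections along $g$, the identity if $j=m$. The \emph{residual} of a candidate $s\in S_{g^j}$ is the function
\[
r_{g,s}:Q\to[0,\infty),\qquad q\mapsto\rho_{g^j}\big(\pi_g(q),s\big).
\]
\end{Def}

Let $X,X_1,X_2,\ldots$ be i.i.d.\ random elements of $Q$ on a probability space $(\Omega,\mathfrak A,\Prb)$. For a measurable function $h$ on $Q$ write
\[
\|h\|=\big(\EE[h(X)^2]\big)^{1/2},\qquad
\|h\|_n=\Big(\frac1n\sum_{i=1}^n h(X_i)^2\Big)^{1/2},\qquad
\|h\|_\infty=\sup_{q\in Q}|h(q)|.
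\]
From now on, fix the final level $k\in\{0,\ldots,m-1\}$.

\begin{Def}\label{means:def}
A BNFD $(p^m,\ldots,p^k)$, with initial parts $f^j=(p^m,\ldots,p^j)$, gives \emph{unique backward nested (BN) population means} if
\[
\argmin_{s\in S_{p^j}}\|r_{f^j,s}\|=\{p^{j-1}\},\qquad j=m,\ldots,k+1,
\]
with finite minima. The sets of \emph{BN sample means} are $E_n^m=\{Q\}$ and, recursively,
\[
E_n^{j-1}=\argmin_{s\in S_{p_n^j}}\|r_{f_n^j,s}\|_n,\qquad j=m,\ldots,k+1.
\]
Here $f_n^j=(p_n^m,\ldots,p_n^j)$ is the initial part of a given measurable selection $f_n^k$ with $p_n^l\in E_n^l$ for all $l$.
\end{Def}

The next notion is needed only for asymptotic normality.

\begin{Def}[Triangular Charts]\label{triangular:def}
A chart $\psi:g\mapsto\eta$ of an open subset of $T_k$ is \emph{triangular} if its coordinates split into blocks, $\eta=(\eta^m,\ldots,\eta^{k+1})$, such that each $g^{l-1}$ depends only on $\eta^m,\ldots,\eta^l$.
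\end{Def}

Triangular charts exist wherever the $T_l$ are manifolds and the truncations $T_{l-1}\to T_l$ are submersions: at each step, complete the coordinates of $T_l$ to coordinates of $T_{l-1}$.

\subsection{Triangular Charts for PNS and PNGS}

Here $Q=\SSS^m$, the space $P_l$ consists of the $l$-dimensional subspheres for $l\geq1$ (great subspheres for PNGS), and $P_0=\SSS^m$. After a rotation, a given family has the form
\[
p^l=\{x\in\SSS^m:x_1=a_1,\ldots,x_{m-l}=a_{m-l}\}\quad(l\geq1),\qquad
p^0=(a_1,\ldots,a_{m-1},0,c),\quad c>0.
\]
For a nearby family $g$, the affine hull of $g^l$, $l\geq1$, is a graph over the last $l+1$ coordinates. For $l\geq2$, the sphere $g^{l-1}$ is therefore cut out of $g^l$ by exactly one equation of the form
\[
x_{m-l+1}=\alpha+\beta_1x_{m-l+2}+\cdots+\beta_lx_{m+1}.
\]
Put $\eta^l=(\alpha,\beta)$ for PNS, and $\eta^l=\beta$ for PNGS, where $\alpha=0$. Let $\eta^1$ be the $m$-th coordinate of the point $g^0$. This chart is triangular.

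\section{Assumptions for the Main Results}\label{assumptions:scn}

\subsection{Assumptions for Strong Consistency}

The assumptions for a level $j\in\{1,\ldots,m\}$ concern the choice of a candidate in $P_{j-1}$ inside a descriptor in $P_j$. All families in them belong to $T_j$.

\begin{As}[Moments]\label{moments:as}
Every residual satisfies $\|r_{g,s}\|<\infty$.
\end{As}

\begin{As}[Nearby candidates]\label{near:as}
Given $\epsilon>0$, there is $\delta>0$ such that, if $d_j(p,\tilde p)<\delta$ and $s\in S_p$, then $d_{j-1}(\tilde s,s)<\epsilon$ for some $\tilde s\in S_{\tilde p}$.
\end{As}

\begin{As}[Uniformity]\label{uniform:as}
Given $\epsilon>0$, there is $\delta>0$ such that $d^j(g,\tilde g)<\delta$ and $d_{j-1}(s,\tilde s)<\delta$ imply $\|r_{g,s}-r_{\tilde g,\tilde s}\|_\infty\leq\epsilon$.
\end{As}

\begin{As}[Coercivity]\label{coercive:as}
Residuals $r_{g_n,s_n}$ tend to $\infty$ pointwise whenever $d_{j-1}(s_n,s)\to\infty$ for a fixed candidate $s$.
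\end{As}

\begin{As}[Closedness]\label{closed:as}
If $p_n\to p$ in $P_j$ and $s_n\in S_{p_n}$, then all cluster points of $(s_n)$ lie in $S_p$.
\end{As}

\begin{Rm}\label{conventions:rm}
Assumptions \ref{moments:as}, \ref{uniform:as} and \ref{coercive:as} are Assumptions 3.1, 3.5 and 3.6 of [HE]. (The last is stated there on the sets $\{r_{g,s}<C\}$, but for every $C$.) Assumption \ref{near:as} follows from the first half of their Assumption 3.3. We do not need its second half, nor their Assumptions 3.2 and 3.4.

The following four points are used in the proof in [HE] but are not spelled out in the statement there.
\begin{enumerate}[(a)]
\item \emph{The assumptions hold at every level at which a choice is made, including $j=m$.} For that level, [HE] invoke the theorems of \cite{H11}, which have hypotheses of this kind.
\item \emph{Assumption \ref{closed:as} holds.} In [HE], cluster points of sample means are inserted into a function defined only on $S_p$. In metric spaces, given Assumption \ref{near:as}, the condition just says that each $S_p$ is closed.
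\item \emph{A set is bounded if it lies in a ball.} In [HE], boundedness is defined by finite diameter, but a sequence of sample means without cluster points is then taken to leave every ball. For metrics the two notions agree.
\item \emph{Each $S_p$ is separable.} In [HE] this is inferred from the separability of $P_{j-1}$, which is valid for metrizable or second countable spaces. We do not know whether separability of $P_{j-1}$ alone suffices in general.
\end{enumerate}
\end{Rm}

\subsection{An Assumption for Asymptotic Normality}

Let $\psi$ be a chart of $T_k$ near the unique BN population mean $f^k$, and put $\eta'=\psi(f^k)$. For $l=k+1,\ldots,m$, the loss at level $l$ is
\[
\tau^l(\eta,q)=r_{(g^m,\ldots,g^l),\,g^{l-1}}(q)^2,\qquad g=\psi^{-1}(\eta).
\]
Derivatives are taken with respect to $\eta$, and $|\cdot|$ is the Euclidean norm of vectors and matrices.

\begin{As}[Smoothness]\label{smooth:as}
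On a fixed ball about $\eta'$, each $\tau^l(\cdot,X)$ is a.s.\ twice differentiable. The moments $\cov[\grad\tau^l(\eta',X)]$ and $\EE[\Hess\tau^l(\eta',X)]$ exist, and $\EE[w_\delta(X)]\to0$ as $\delta\to0$, where
\[
w_\delta(q)=\sum_{l=k+1}^m\ \sup_{|\eta-\eta'|<\delta}\big|\Hess\tau^l(\eta,q)-\Hess\tau^l(\eta',q)\big|.
\]
\end{As}

This is part of Assumption 3.10 of [HE]. By the chain rule it is preserved under $C^2$ changes of coordinates.

\begin{Lem}\label{grad:lem}
Under Assumption \ref{smooth:as}, the function $\eta\mapsto\EE[\tau^l(\eta,X)]$ has gradient $\EE[\grad\tau^l(\eta',X)]$ at $\eta'$. In particular, $\EE[\grad\tau^m(\eta',X)]=0$.
\end{Lem}

\begin{proof}
For $|\eta-\eta'|<\delta$, the mean value inequality gives
\[
|\grad\tau^l(\eta,X)|\leq|\grad\tau^l(\eta',X)|+\delta\big(|\Hess\tau^l(\eta',X)|+w_\delta(X)\big).
\]
The bound is integrable for small $\delta$, so we may differentiate under the expectation. Finally, $\EE[\tau^m(\eta,X)]=\EE[\rho_Q(X,g^{m-1})^2]$ is minimal at $\eta'$ among all $\eta$.
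\end{proof}

Theorem 4.5 of [HE] concerns $k\leq m-2$ and requires in addition that the vectors $\EE[\grad\tau^l(\eta',X)]$, $l=k+2,\ldots,m$, be linearly independent. By Lemma \ref{grad:lem} this never happens, which settles that theorem in its literal form. According to Remark 3.11 of [HE], the requirement is meant to express that each step constrains new coordinates. We express this by Definition \ref{triangular:def}.

\section{The Main Results}\label{main:scn}

\subsection{Strong Consistency}

\begin{Th}\label{SC:thm}
Let $(p^m,\ldots,p^k)$ give unique BN population means. Suppose that Assumptions \ref{moments:as} -- \ref{closed:as} hold for $j=k+1,\ldots,m$, and that $\overline{\bigcup_nE_n^j}$ is a.s.\ $d_j$-Heine Borel for $j=k,\ldots,m$. Then there is a measurable $\Omega'\subset\Omega$ with $\Prb(\Omega')=1$ on which, for $j=k,\ldots,m$, every sequence $s_n\in E_n^j$ converges to $p^j$. In particular, for all $\omega\in\Omega'$ and $\epsilon>0$ there is $n_0=n_0(\epsilon,\omega)$ with
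\begin{equation}\label{BP:eq}
\bigcup_{n\geq n_0}E_n^j\subset\{p\in P_j:d_j(p^j,p)\leq\epsilon\},\qquad j=k,\ldots,m.
\end{equation}
\end{Th}

\begin{proof}
Minkowski's inequality gives, for all residuals $r,\tilde r$ and all $n$,
\begin{equation}\label{Mink:eq}
\big|\|r\|-\|\tilde r\|\big|\leq\|r-\tilde r\|_\infty,\qquad
\big|\|r\|_n-\|\tilde r\|_n\big|\leq\|r-\tilde r\|_\infty.
\end{equation}
At level $m$ there is nothing to prove. Suppose that the convergence holds at levels $m,\ldots,j$, where $j>k$. Drop the superscript $j$ from $f^j,f_n^j,p^j,p_n^j$, and write
\[
d=d_{j-1},\qquad s^*=p^{j-1},\qquad r_t=r_{f,t}\quad(t\in S_p),\qquad \ell=\|r_{s^*}\|.
\]

\emph{Step 1: an envelope at infinity.}
For $N\in\NN$, let $h_N$ be the pointwise infimum of all $r_t$, $t\in S_p$, such that $\|r_t-r_{g,s}\|_\infty\leq1$ for some residual $r_{g,s}$ with $d(s,s^*)\geq N$. Here $\inf\emptyset=\infty$. An infimum of continuous functions of $\pi_f(q)$ is an upper semicontinuous function of $\pi_f(q)$, so $h_N$ is measurable. Moreover $h_N\uparrow\infty$ pointwise. Indeed, if $h_N(q)<C$ for all $N$, then $r_{g,s}(q)<C+1$ for residuals with arbitrarily large $d(s,s^*)$, contrary to Assumption \ref{coercive:as}. By monotone convergence we can fix $N$ with $\|h_N\|>\ell+1$.

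\emph{Step 2: the null set.}
Apply the strong law for $[0,\infty]$-valued variables to $h_N^2$, and to $r_t^2$ for $t$ in a countable dense subset of $S_p$. By Assumption \ref{uniform:as}, every $r_t$ is a uniform limit of these countably many residuals. Hence, by \eqref{Mink:eq}, outside a single null set,
\begin{equation}\label{SLLN:eq}
\|h_N\|_n\to\|h_N\|\qquad\text{and}\qquad\|r_t\|_n\to\|r_t\|\quad\text{for all }t\in S_p.
\end{equation}
Fix an outcome for which \eqref{SLLN:eq}, the Heine Borel property and $f_n\to f$ hold. By continuity, both $d^j(f_n,f)$ and $d^j(f,f_n)$ tend to zero.

\emph{Step 3: comparison.}
Take any $s_n\in E_n^{j-1}$ and put $R_n=r_{f_n,s_n}$. Assumption \ref{near:as} provides $u_n\in S_{p_n}$ with $d(u_n,s^*)\to0$ and $t_n\in S_p$ with $d(t_n,s_n)\to0$. By Assumption \ref{uniform:as},
\[
\|r_{f_n,u_n}-r_{s^*}\|_\infty\to0,\qquad\|r_{t_n}-R_n\|_\infty\to0.
\]
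Since $s_n$ is a minimizer, the first limit, together with \eqref{Mink:eq} and \eqref{SLLN:eq}, gives
\begin{equation}\label{upper:eq}
\limsup_{n\to\infty}\|R_n\|_n\leq\lim_{n\to\infty}\|r_{f_n,u_n}\|_n=\ell.
\end{equation}
By the second limit, $h_N\leq r_{t_n}\leq R_n+1$ for all large $n$ with $d(s_n,s^*)\geq N$. Infinitely many such $n$ would give $\|h_N\|\leq\ell+1$. So $(s_n)$ is $d$-bounded and lies in a compact set.

Let $b$ be a cluster point of $(s_n)$. Then $b\in S_p$ by Assumption \ref{closed:as}. Along a subsequence, $d(s_n,b)\to0$ and hence $\|R_n-r_b\|_\infty\to0$. Now \eqref{Mink:eq} -- \eqref{upper:eq} give $\|r_b\|\leq\ell$, so $b=s^*$ by uniqueness. A sequence in a compact set with only one cluster point converges to it, which completes the induction.

If \eqref{BP:eq} failed for every $n_0$, some sequence $s_n\in E_n^j$ would have $d_j(p^j,s_n)>\epsilon$ infinitely often, contrary to $s_n\to p^j$.
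\end{proof}

\begin{Rm}
As in Remark 4.2 of [HE], the $d_j$ may also vanish off the diagonal. Step 1 is needed because Assumption \ref{coercive:as} is only pointwise in $q$. The strong law does not apply directly to the random functions $R_n$, but it does apply to the fixed function $h_N$.
\end{Rm}

\subsection{Asymptotic Normality}

In a triangular chart $\psi$, stack the partial gradients of the losses and set
\[
\Psi=\begin{pmatrix}\grad_{\eta^m}\tau^m\\ \vdots\\ \grad_{\eta^{k+1}}\tau^{k+1}\end{pmatrix},\qquad
H=\EE[D\Psi(\eta',X)],\qquad B=\cov[\Psi(\eta',X)],
\]
where $D\Psi$ is the Jacobian matrix. Put $\eta_n=\psi(f_n^k)$. Quantities that are a.s.\ defined only for large $n$ are given arbitrary fixed values otherwise.

\begin{Th}\label{CLT:thm}
Let $f^k$ give unique BN population means, and let $f_n^k\to f^k$ a.s., as under the hypotheses of Theorem \ref{SC:thm}. Suppose that Assumption \ref{smooth:as} holds in a triangular chart.
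\begin{enumerate}[(i)]
\item There are random matrices $H_n$ with $H_n\to H$ a.s.\ and
\[
\sqrt n\,H_n(\eta_n-\eta')\xrightarrow{\ \mathcal D\ }\cN(0,B).
\]
\item If all the matrices $\EE[\Hess_{\eta^l}\tau^l(\eta',X)]$ are positive definite, then $H$ is invertible, (i) holds with $H_n=H$, and
\[
\sqrt n\,(\eta_n-\eta')\xrightarrow{\ \mathcal D\ }\cN(0,\Sigma),\qquad\Sigma=H^{-1}B(H^{-1})^T.
\]
\item If, moreover, $\phi$ is a chart of $P_k$ near $p^k$ and $\eta\mapsto\phi(g^k)$ has a derivative $J$ at $\eta'$, then
\[
\sqrt n\,\big(\phi(p_n^k)-\phi(p^k)\big)\xrightarrow{\ \mathcal D\ }\cN(0,J\Sigma J^T).
\]
\end{enumerate}
\end{Th}

\begin{proof}
Write $\Psi_n(\eta)=\frac1n\sum_{i=1}^n\Psi(\eta,X_i)$. Varying the block $\eta^l$ alone fixes $g^m,\ldots,g^l$ and moves $g^{l-1}$ within $S_{g^l}$. Definition \ref{means:def} and Lemma \ref{grad:lem} therefore give $\EE[\Psi(\eta',X)]=0$ and, a.s.\ for large $n$, $\Psi_n(\eta_n)=0$. For small fixed $\delta$, the derivative $D\Psi_n$ is a.s.\ bounded on the $\delta$-ball about $\eta'$. Thus, a.s.\ for large $n$,
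\begin{equation}\label{linear:eq}
H_n(\eta_n-\eta')=-\Psi_n(\eta'),\qquad
H_n=\int_0^1D\Psi_n\big(\eta'+t(\eta_n-\eta')\big)\,dt.
\end{equation}
The rows of $D\Psi$ are rows of the Hessians of the $\tau^l$. By the strong law,
\[
\limsup_{n\to\infty}|H_n-H|\leq\lim_{n\to\infty}\Big(|D\Psi_n(\eta')-H|+\frac1n\sum_{i=1}^nw_\delta(X_i)\Big)=\EE[w_\delta(X)]\quad\text{a.s.}
\]
Letting $\delta\to0$ along a sequence gives $H_n\to H$ a.s. Assertion (i) follows from \eqref{linear:eq} and the classical central limit theorem for $\sqrt n\,\Psi_n(\eta')$.

Since $\tau^l$ depends only on $\eta^m,\ldots,\eta^l$, the matrix $H$ is block triangular, with the matrices in (ii) as diagonal blocks. So under (ii) it is invertible, and Slutsky's lemma yields both limits. Assertion (iii) is the delta method.
\end{proof}

\begin{Rm}
Assertion (iii) covers the \emph{factoring charts} of [HE]. These have $\phi(g^k)$ among their coordinates, so $\eta\mapsto\phi(g^k)$ is a change of charts followed by a coordinate projection. In Example \ref{intro:ex}, where no multiplier exists, $\Psi=\big(2(a-R),\,2a^2(b-\Theta)\big)^T$ and $\Sigma$ is the covariance matrix of $(R,\Theta)$.

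In [HE], the analog of (i) is stated with a fixed, possibly singular matrix in place of $H_n$. This fails already for a single level. Take $\tau(\eta,x)=\eta^4-4x\eta+3$, which is non-negative for $x=\pm1$, and let $X=\pm1$ with equal probabilities. Then $\eta_n=(\frac1n\sum_iX_i)^{1/3}\to0$ a.s., while $H=0$ and $B=16$. This is the \emph{smeary} situation studied by \cite{EH19}.
\end{Rm}

\section{Appendix}

\subsection{Necessity of Conventions (a) -- (c) in Remark \ref{conventions:rm}}

Let $m=1$ and $k=0$, and let $X$ be a sequence of fair coin tosses in $Q=\{0,1\}^{\{1,2,\ldots\}}$. The candidates are one-point spaces, labeled $S_Q=\{0,1,2,\ldots\}$, with
\[
\rho_Q(q,0)=1,\qquad\rho_Q(q,i)=1+q_i/i\quad(i\geq1).
\]
The unique population mean is $0$. The set $E_n^0$ consists of $0$ and of all $i\geq1$ for which the $i$-th coordinates of $X_1,\ldots,X_n$ all vanish. Such $i$ exist a.s.\ for every $n$. In each case below, $d_0(0,i)\geq\frac12$ for $i\geq1$, so \eqref{BP:eq} fails a.s. Assumptions \ref{moments:as} and \ref{near:as} hold trivially, and all spaces are separable.

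\begin{enumerate}[(a)]
\item Let $P_0=S_Q$ with $d_0(i,i')=|i-i'|$. All hypotheses of Theorem \ref{SC:thm} hold except coercivity at the level $j=m$.

\item Let $P_0=S_Q\cup\{\infty\}$ with $d_0(i,i')=|2^{-i}-2^{-i'}|$, a compact metric space. Coercivity is vacuous. Uniformity holds because $i\mapsto\rho_Q(\cdot,i)$ extends to $P_0$ continuously in $\|\cdot\|_\infty$. Only Assumption \ref{closed:as} fails.

\item Let $P_0=S_Q$ be discrete, with $d_0(i,i')=1+\min(i,i')$ for $i\neq i'$. Uniformity and closedness are trivial, and coercivity is vacuous because $d_0(\cdot,i)\leq1+i$. Sets of finite diameter are finite, so $P_0$ would be Heine Borel if boundedness meant finite diameter.
\end{enumerate}

Trivial levels can be added below in (a) and above in (b) and (c), so the failures are not peculiar to $m=1$.

\end{document}
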